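\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}
\newcommand\fm{\mathfrak{m}}
\newcommand\bx{\mathbf{x}}
\newcommand\bT{\mathbf{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\rat{\mathrm{rat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
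\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Untwisting by Nakayama's lemma]{Untwisting and local Weyl modules
for equivariant map algebras via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $\Gamma$ act on a semisimple Lie algebra $\g$, and freely
on an affine scheme $\Spec A$ of finite type. For abelian $\Gamma$, Fourier,
Khandai, Kus and Savage proved that restriction from $\g\otimes A$ to
$(\g\otimes A)^\Gamma$ is an isomorphism between categories of
finite-dimensional modules with prescribed support, and they deduced a
homological characterization of twisted local Weyl modules.

We give short proofs of both theorems, starting from textbook facts. The main
step is one application of Nakayama's lemma followed by an average over
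$\Gamma$. The group need not be abelian, and the classification of the
irreducible modules, previously an ingredient of the proof, becomes a
corollary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Local Weyl modules are the universal finite-dimensional highest weight modules
of a map algebra $\g\otimes A$. Chari and Pressley introduced them for loop
algebras \cite{CP01}, Feigin and Loktev treated arbitrary affine varieties
\cite{FL04}, and Chari, Fourier and Khandai characterized them by the
vanishing of certain $\Hom$ and $\Ext^1$ groups \cite{CFK10}.

An equivariant map algebra $L=(\g\otimes A)^\Gamma$ need not inherit a
triangular decomposition from $\g$, so the definition does not carry over
directly. Fourier, Khandai, Kus and Savage \cite{FKKS12} overcame this for
abelian groups acting freely on $X=\Spec A$. Their paper has two theorems.
The first \cite[Th.~2.10]{FKKS12} concerns a finite set $\bx$ of points in
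distinct orbits. It states that restriction identifies the finite-dimensional
$(\g\otimes A)$-modules supported on $\bx$ with the finite-dimensional
$L$-modules supported on $\Gamma\bx$. The second \cite[Th.~4.5]{FKKS12}
characterizes the restrictions of local Weyl modules homologically.

The difficulty in the first theorem is to show that an element of $L$
vanishing to high order on the support of a module acts as zero. The proof in
\cite{FKKS12} starts from the classification of irreducible modules in
\cite{NSS12}, and then computes the lower central series of the ideals
$(\g\otimes I)^\Gamma$. This computation uses the grading by the characters of
$\Gamma$ and a lemma on products of graded ideals from \cite{NS15}. Savage
later described the ideals of equivariant map superalgebras with simple target
and obtained the extension of modules from that description
\cite[\S8]{Sav14}, again using the grading. For simple $\g$, Lau and Pianzola
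\cite{LP13} avoided gradings by means of Galois extensions and faithfully flat
descent; their results classify maximal ideals and irreducible modules.

Our observation is that no ideal has to be computed. It is enough to know the
\emph{values} of the annihilator $K$ of a module at the points of $X$. Away
from the support these values fill $\g$, and hence so do the values of
$[L,K]$. By Nakayama's lemma, the $A$-span of $[L,K]$ contains every map
vanishing to high order on the support. Since $[L,K]$ is stable under
$A^\Gamma$, averaging shows that the equivariant maps in this span lie in
$[L,K]\subseteq K$. This argument (Proposition~\ref{prop:key}) needs no
grading, no descent theory and no prior classification, and it works for every
finite group acting freely.

For the second theorem, \cite{FKKS12} quotes the untwisted characterization
from \cite{CFK10}, adapts it to heights, and transports the various $\Hom$ and
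$\Ext$ statements to $L$. We transport a single mapping property, from which
both implications follow formally. The untwisted characterization is not used.
That twisted Weyl modules do not depend on a choice of orbit representatives
then follows as well, without the tensor product theorem.

Several ingredients come from earlier work. Lemma~\ref{lem:interpolation} and
the use of a composition series in Proposition~\ref{prop:key} are from
\cite[Props.~2.2, 2.4]{FKKS12}. Moving an invariant function across a bracket,
and extending an ideal of $L$ to $\g\otimes A$, both occur in
\cite[\S2]{LP13}; the $A^\Gamma$-module structure is also exploited in
\cite{NSS12}. For associative equivariant map algebras, Chirvasitu
\cite{Chi25} studies supports using Nakayama's lemma and invariants.
Lemma~\ref{lem:weyl} and its proof are due to Feigin and Loktev, and the
highest weight reasoning in Section~\ref{sec:hom} is of the standard kind
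found in \cite{CFK10,FKKS12}. We prove everything that we use from these
papers.

Section~\ref{sec:ema} fixes notation and introduces evaluation modules. The
isomorphism of categories is proved in Section~\ref{sec:twist}. Local Weyl
modules are recalled in Section~\ref{sec:weyl} and characterized in
Section~\ref{sec:hom}.

\section{Equivariant map algebras and evaluation modules}\label{sec:ema}

We work over an algebraically closed field $k$ of characteristic zero. Let
$\g$ be a finite-dimensional semisimple Lie algebra, and let $A$ be a finitely
generated commutative unital algebra, not necessarily reduced. Write $X_\rat$
for the set of closed points of $X=\Spec A$, and $\fm_x$ for the maximal ideal
of $x\in X_\rat$. Throughout, $\Gamma$ is a finite group acting by
automorphisms on $\g$ and on $A$, and its action on $X_\rat$ is free. Put
\[
  L=(\g\otimes A)^\Gamma .
\]
The bracket of $\g\otimes A$ is $A$-bilinear, and $L$ is an
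$A^\Gamma$-submodule. The value $\alpha(x)\in\g$ of $\alpha\in\g\otimes A$ is
its class modulo $\g\otimes\fm_x$. For a subspace $S\subseteq\g\otimes A$ we
set $S(x)=\{\alpha(x):\alpha\in S\}$. When the group is trivial, we omit
$\Gamma$ from all notation.

For finite $Y\subseteq X_\rat$ let $I_Y=\prod_{y\in Y}\fm_y$, so that
$I_Y^n=\bigcap_{y\in Y}\fm_y^n$. Let $X_*$ be the collection of finite subsets
of $X_\rat$ meeting each orbit at most once. For $\bx\in X_*$ and $n\ge1$, put
\[
  \g_{\bx,n}=\g\otimes(A/I_\bx^n),\qquad
  L_{\bx,n}=L\cap(\g\otimes I_\bx^n).
\]

\begin{lemma}\label{lem:interpolation}
The natural map $L\to\g_{\bx,n}$ is surjective. Hence
$L/L_{\bx,n}\cong\g_{\bx,n}$.
\end{lemma}

\begin{proof}
The points $\gamma x$, for $\gamma\in\Gamma$ and $x\in\bx$, are distinct. By
the Chinese remainder theorem there is $c\in 1+I_\bx^n$ with
$\gamma c\in I_\bx^n$ for all $\gamma\ne1$. Any $\alpha\in\g\otimes A$ is then
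congruent to $\sum_\gamma\gamma(c\alpha)\in L$ modulo $\g\otimes I_\bx^n$.
\end{proof}

Choose a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$ with Chevalley
generators $e_i,h_i,f_i$. Let $P^+$ be the set of dominant integral weights,
$Q^+$ the monoid generated by the simple roots, and $\rho_\lambda$ the
irreducible representation of highest weight $\lambda\in P^+$. The group
$\Gamma$ acts on weights through diagram automorphisms, and
$\rho_{\gamma\lambda}\cong\rho_\lambda\circ\gamma^{-1}$
\cite[VIII, \S7.2]{Bou75}.

Let $\cE$ be the set of functions $\psi:X_\rat\to P^+$ whose support
$\Supp\psi$ is finite, and let $\cE^\Gamma$ consist of the equivariant ones.
We write $\psi_\bx$ for the function equal to $\psi$ on $\bx$ and to $0$
elsewhere.

\begin{definition}[Evaluation modules]\label{def:ev}
For $\psi\in\cE$, the $(\g\otimes A)$-module $V(\psi)$ is the tensor product
of the representations $\alpha\mapsto\rho_{\psi(x)}(\alpha(x))$,
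$x\in\Supp\psi$. For $\psi\in\cE^\Gamma$, the $L$-module $V_\Gamma(\psi)$ is
the restriction of $V(\psi_\bx)$, where $\bx\in X_*$ is such that
$\Supp\psi\subseteq\Gamma\bx$.
\end{definition}

The isomorphism class of $V_\Gamma(\psi)$ does not depend on $\bx$, because
$\alpha(\gamma x)=\gamma(\alpha(x))$ for $\alpha\in L$ and
$\rho_{\psi(\gamma x)}\circ\gamma\cong\rho_{\psi(x)}$. By freeness, every
function $\bx\to P^+$ has a unique equivariant extension to $\Gamma\bx$. Thus
the $V_\Gamma(\psi)$ with $\Supp\psi\subseteq\Gamma\bx$ list, without
repetition, the irreducible finite-dimensional modules of
$L/L_{\bx,1}\cong\bigoplus_{x\in\bx}\g$.

\begin{definition}[The categories $\cF^\Gamma$ and $\cF_\bx^\Gamma$]
We write $\cF^\Gamma$ for the category of finite-dimensional $L$-modules. For
$\bx\in X_*$, a module belongs to the full subcategory $\cF^\Gamma_\bx$ if
each of its composition factors is some $V_\Gamma(\psi)$ with
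$\Supp\psi\subseteq\Gamma\bx$. Equivalently, $L_{\bx,1}$ annihilates each
composition factor.
\end{definition}

\section{The twisting and untwisting functors}\label{sec:twist}

The following proposition is the main step.

\begin{proposition}\label{prop:key}
Let $\bx\in X_*$, and let $V$ be a finite-dimensional $L$-module with
annihilator $K\subseteq L$. The following are equivalent.
\begin{enumerate}
\item $V\in\cF_\bx^\Gamma$.
\item $K(y)=\g$ for all $y\in X_\rat\setminus\Gamma\bx$.
\item $L_{\bx,n}\subseteq K$ for some $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The ideal $L_{\bx,1}$ maps each term of a composition
series of $V$ into the preceding one. So for large $d$, every iterated bracket
of $d$ elements of $L_{\bx,1}$ lies in $K$. If $y\notin\Gamma\bx$, then
Lemma~\ref{lem:interpolation} for $\bx\cup\{y\}$ gives $L_{\bx,1}(y)=\g$.
Since $[\g,\g]=\g$, the values of these brackets at $y$ span $\g$.

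(b)$\Rightarrow$(c). Let $S=[L,K]\subseteq K$. Then $A^\Gamma S=S$, because
$r[\alpha,\beta]=[r\alpha,\beta]$ and $A^\Gamma L=L$. Consider the finitely
generated $A$-module
\[
  C=(\g\otimes A)/AS,
\]
where $AS$ is the $A$-span of $S$. For $y\notin\Gamma\bx$ we have
$S(y)\supseteq[K(y),K(y)]=\g$, so $C/\fm_yC=\g/S(y)=0$. By Nakayama's lemma,
$\Ann_AC\not\subseteq\fm_y$. Thus all zeros of $\Ann_AC$ lie in $\Gamma\bx$.
As $A$ is Noetherian, the Nullstellensatz gives $n\ge1$ with
$I_{\Gamma\bx}^nC=0$, that is,
\[
  \g\otimes I_{\Gamma\bx}^n\subseteq AS.
\]
Now let $\alpha\in L_{\bx,n}$. Being invariant, $\alpha$ lies in
$\g\otimes\fm_{\gamma x}^n$ for all $\gamma\in\Gamma$ and $x\in\bx$, hence in
$\g\otimes I_{\Gamma\bx}^n$. Write $\alpha=\sum_ja_js_j$ with $a_j\in A$ and
$s_j\in S$. Since $\alpha$ and the $s_j$ are invariant, averaging gives
\[
  \alpha=\sum_j\Big(\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma a_j\Big)s_j
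  \in A^\Gamma S=S\subseteq K.
\]

(c)$\Rightarrow$(a). A composition factor $V'$ of $V$ is an irreducible module
for the perfect Lie algebra $\g_{\bx,n}$. The image of $\g_{\bx,n}$ in
$\mathfrak{gl}(V')$ therefore lies in $\mathfrak{sl}(V')$ and acts
irreducibly, so it is semisimple or zero by Lie's theorem
\cite[\S19.1]{Hum72}. Hence the nilpotent ideal $\g\otimes(I_\bx/I_\bx^n)$
annihilates $V'$, and so does $L_{\bx,1}$.
\end{proof}

We next recover the classification of \cite[Th.~5.5]{NSS12} in the present
setting.

\begin{corollary}\label{cor:support}
Every finite-dimensional $L$-module lies in some $\cF_\bx^\Gamma$. In
particular, every irreducible one is isomorphic to $V_\Gamma(\psi)$ for a
unique $\psi\in\cE^\Gamma$.
\end{corollary}

\begin{proof}
Let $K$ be the annihilator of the module and let $Z=\{y:K(y)\ne\g\}$. If
$\bx\in X_*$ is contained in $Z$, then $L/K$ maps onto
$\bigoplus_{x\in\bx}\g/K(x)$ by Lemma~\ref{lem:interpolation}, so
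$|\bx|\le\dim L/K<\infty$. A maximal such $\bx$ satisfies
$Z\subseteq\Gamma\bx$, which is condition (b) of Proposition~\ref{prop:key}.
\end{proof}

\begin{definition}[Twisting and untwisting]
The \emph{twisting functor} $\bT:\cF\to\cF^\Gamma$ is restriction to $L$; on
$\cF_\bx$ it is denoted by $\bT_\bx$. Given $V\in\cF_\bx^\Gamma$, choose $n$
with $L_{\bx,n}V=0$. The \emph{untwisting} $\bU_\bx V$ is the pullback of $V$
along $\g\otimes A\to\g_{\bx,n}\cong L/L_{\bx,n}$. On morphisms, $\bU_\bx$
keeps the underlying linear map.
\end{definition}

Thus $\alpha\in\g\otimes A$ acts on $\bU_\bx V$ as any $\beta\in L$ with
$\alpha-\beta\in\g\otimes I_\bx^n$ does. A choice of $\beta$ for one exponent
serves for all smaller ones, so $\bU_\bx V$ does not depend on $n$.

\begin{theorem}[{cf.\ \cite[Th.~2.10]{FKKS12}}]\label{thm:iso}
Let $\bx\in X_*$.
\begin{enumerate}
\item If $\psi\in\cE$ and $\Supp\psi\subseteq\bx$, then
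  $\bT V(\psi)\cong V_\Gamma(\psi^\Gamma)$, where
  $\psi^\Gamma(y)=\sum_{\gamma\in\Gamma}\gamma\,\psi(\gamma^{-1}y)$.
\item If $\psi\in\cE^\Gamma$ and $\Supp\psi\subseteq\Gamma\bx$, then
  $\bU_\bx V_\Gamma(\psi)\cong V(\psi_\bx)$.
\item $\bT_\bx:\cF_\bx\to\cF_\bx^\Gamma$ is an isomorphism of categories, with
  inverse $\bU_\bx$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:key} to the trivial group and to $\Gamma$. It says
that the objects of $\cF_\bx$ and of $\cF_\bx^\Gamma$ are exactly the
pullbacks of the finite-dimensional $\g_{\bx,n}$-modules, $n\ge1$, along the
two surjections
\[
  \g\otimes A\twoheadrightarrow\g_{\bx,n}\twoheadleftarrow L.
\]
By definition, $\bT_\bx$ and $\bU_\bx$ exchange the two pullbacks of each such
module. Any two objects come from a common $n$, and pullback along a
surjection changes neither homomorphisms nor submodules. This proves (c). Part
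(b) follows from (c) and Definition~\ref{def:ev}. In (a), the function
$\psi^\Gamma$ is equivariant and supported in $\Gamma\bx$, and
$(\psi^\Gamma)_\bx=\psi$ by freeness, so Definition~\ref{def:ev} applies
again.
\end{proof}

\section{Local Weyl modules}\label{sec:weyl}

Weights of $(\g\otimes A)$-modules are taken with respect to $\h\otimes1$. For
$\psi\in\cE$ put $\wt\psi=\sum_x\psi(x)$. The weights of $V(\psi)$ lie in
$\wt\psi-Q^+$, and $\wt\psi$ has multiplicity one.

\begin{definition}[Untwisted local Weyl module]
Let $\psi\in\cE$ and $\lambda=\wt\psi$. The $(\g\otimes A)$-module $W(\psi)$
has one generator $w$ and the defining relations
\begin{equation}\label{eq:relations}
\begin{gathered}
  (\n^+\otimes A)w=0,\qquad
  (f_i\otimes1)^{\lambda(h_i)+1}w=0\quad\text{for all }i,\\
  \alpha w=\sum_x\psi(x)(\alpha(x))\,w\quad\text{for all }\alpha\in\h\otimes A.
\end{gathered}
\end{equation}
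\end{definition}

We need only the following basic facts from \cite[\S1]{FL04}, whose proof we
include for completeness.

\begin{lemma}\label{lem:weyl}
The module $W(\psi)$ maps onto $V(\psi)$, its weights lie in $\lambda-Q^+$,
and $W(\psi)_\lambda=kw$. It is finite-dimensional and belongs to
$\cF_{\Supp\psi}$.
\end{lemma}

\begin{proof}
A vector of weight $\lambda$ in $V(\psi)$ satisfies \eqref{eq:relations}, and
$W(\psi)=U(\n^-\otimes A)w$. This proves the first sentence.

The $\g$-module $U(\g)w$ is finite-dimensional \cite[\S21.4]{Hum72}, and
$\g\otimes A$ is a sum of adjoint modules. So $W(\psi)$ is a sum of
finite-dimensional irreducible $\g$-modules. Their highest weights lie in the
finite set $P^+\cap(\lambda-Q^+)$, so $W(\psi)$ has finitely many weights.
Choose $n\ge1$ such that every product of $n+1$ elements of $\n^-\otimes A$
annihilates $w$.

Let $I=I_{\Supp\psi}$, let $e,h,f$ be the $\mathfrak{sl}_2$-triple of a
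positive root, and abbreviate $z\otimes a$ to $z[a]$. Since $e\otimes A$ and
$h\otimes I$ annihilate $w$, for $a\in I$ and $b_1,\dots,b_r\in A$ we have
\[
  e[a]\,f[b_1]\cdots f[b_r]\,w
  =-2\sum_{i<j}f[ab_ib_j]\prod_{l\ne i,j}f[b_l]\,w.
\]
Hence, for $a_1,\dots,a_n\in I$, the vector
$e[a_1]\cdots e[a_n]f[1]^{n+1}w=0$ equals $f[a_1\cdots a_n]w$ times a nonzero
integer. It follows that $\g\otimes I^n$ annihilates $w$ and, being an ideal,
all of $W(\psi)$. So $W(\psi)$ is spanned by products of at most $n$ elements
of $\n^-\otimes(A/I^n)$ applied to $w$, and is finite-dimensional. It lies in
$\cF_{\Supp\psi}$ by Proposition~\ref{prop:key} for the trivial group.
\end{proof}

\begin{definition}[Twisted local Weyl module]\label{def:twisted}
For $\psi\in\cE^\Gamma$, choose $\bx\in X_*$ with
$\Supp\psi\subseteq\Gamma\bx$ and set $W_\Gamma(\psi)=\bT W(\psi_\bx)$.
\end{definition}

The results below are proved for each choice of $\bx$, and will show that the
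choice does not matter.

\section{Homological characterization of local Weyl modules}\label{sec:hom}

The height $\height\lambda$ of a weight is the sum of its (rational)
coordinates in the basis of simple roots. For $\psi\in\cE^\Gamma$ put
$\height_\Gamma\psi=\height(\wt\psi_\bx)$, where $\bx\in X_*$ and
$\Supp\psi\subseteq\Gamma\bx$. Diagram automorphisms preserve heights, so this
does not depend on $\bx$.

Fix $\psi\in\cE^\Gamma$ and write $W=W_\Gamma(\psi)$. We call the irreducible
module $V_\Gamma(\varphi)$ \emph{low} if
$\height_\Gamma\varphi<\height_\Gamma\psi$. Let $\mult_\psi M$ denote the
multiplicity of $V_\Gamma(\psi)$ as a composition factor of $M$.

\begin{definition}[Maximal weight module]
A module $M\in\cF^\Gamma$ has \emph{maximal weight} $\psi$ if
$\mult_\psi M=1$ and all its other composition factors are low.
\end{definition}

\begin{lemma}\label{lem:mapping}
\leavevmode
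\begin{enumerate}
\item The module $W$ has maximal weight $\psi$, and $\mult_\psi N=0$ for every
  proper submodule $N$ of $W$.
\item If $M$ has maximal weight $\psi$, there is a homomorphism $u:W\to M$
  with $\mult_\psi u(W)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:support}, we can add points from further orbits to $\bx$
so that $M\in\cF_\bx^\Gamma$; this does not change $\psi_\bx$. The isomorphism
$\bU_\bx$ preserves submodules, and takes $W$ to $W(\psi_\bx)$ and
$V_\Gamma(\varphi)$ to $V(\varphi_\bx)$. We may therefore assume that $\Gamma$
is trivial. Put $\lambda=\wt\psi$.

(a) By Lemma~\ref{lem:weyl}, the quotient $V(\psi)$ accounts for all of
$W_\lambda=kw$. Any other composition factor $V(\varphi)$ thus has
$\lambda-\wt\varphi\in Q^+\setminus\{0\}$, and is low. A submodule $N$ with
$\mult_\psi N\ne0$ has $N_\lambda\ne0$, so it contains $w$ and equals $W$.

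(b) All weights of a low module have height less than $\height\lambda$. Hence
$M_\lambda\cong V(\psi)_\lambda$ as $(\h\otimes A)$-modules, and no weight of
$M$ has height greater than $\height\lambda$. A vector $v$ spanning
$M_\lambda$ therefore satisfies the first and third relations of
\eqref{eq:relations}. It satisfies the second by $\mathfrak{sl}_2$-theory,
since $\dim M<\infty$. Define $u$ by $u(w)=v$. Its image has the weight
$\lambda$, so it has a composition factor that is not low.
\end{proof}

\begin{theorem}[{cf.\ \cite[Th.~4.5]{FKKS12}}]\label{thm:hom}
Suppose that $M\in\cF^\Gamma$ has maximal weight $\psi$. Then
$M\cong W_\Gamma(\psi)$ if and only if
\begin{equation}\label{eq:vanishing}
  \Hom_{\cF^\Gamma}(M,V_\Gamma(\varphi))=0
  \quad\text{and}\quad
  \Ext^1_{\cF^\Gamma}(M,V_\Gamma(\varphi))=0
\end{equation}
for all $\varphi\in\cE^\Gamma$ with
$\height_\Gamma\varphi<\height_\Gamma\psi$.
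\end{theorem}

\begin{proof}
We first check \eqref{eq:vanishing} for $W$. Let $V$ be low. The kernel of a
homomorphism $W\to V$ has $V_\Gamma(\psi)$ as a composition factor, so it
equals $W$ by Lemma~\ref{lem:mapping}(a). Next, in an extension
\[
  0\to V\to E\xrightarrow{\,p\,}W\to0,
\]
the module $E$ has maximal weight $\psi$. Take $u:W\to E$ as in
Lemma~\ref{lem:mapping}(b). Since $\ker p$ is low, $\mult_\psi pu(W)=1$. So
$pu$ is surjective by Lemma~\ref{lem:mapping}(a), hence bijective, and
$u(pu)^{-1}$ splits the extension.

Conversely, assume that $M$ satisfies \eqref{eq:vanishing}, and take
$u:W\to M$ as in Lemma~\ref{lem:mapping}(b). All composition factors of
$\ker u$ and $\coker u$ are low. As $M$ has no low quotient, $\coker u=0$. If
$\ker u\ne0$, choose a maximal submodule $N$ of $\ker u$. The extension
\[
  0\to(\ker u)/N\to W/N\to M\to0
\]
splits by \eqref{eq:vanishing}. Then $W$ has the low quotient $(\ker u)/N$,
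contrary to the first paragraph. So $u$ is an isomorphism.
\end{proof}

We end by recovering \cite[Prop.~3.6, Cor.~4.6]{FKKS12}.

\begin{corollary}
Up to isomorphism, $W_\Gamma(\psi)$ does not depend on the set $\bx$ in
Definition~\ref{def:twisted}. Every module of maximal weight $\psi$ that has
no low quotient is a quotient of $W_\Gamma(\psi)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:mapping}(a) and Theorem~\ref{thm:hom}, $W_\Gamma(\psi)$ is
the unique module of maximal weight $\psi$ satisfying \eqref{eq:vanishing},
and this description does not involve $\bx$. The second assertion is the step
$\coker u=0$ in the proof above.
\end{proof}

\end{document}
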